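\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\avg}[1]{-\hskip-0.44cm\int_{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Riesz transform on manifolds and changes of time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete manifold with the doubling property and the Poincar\'e inequality, in which every ball has a big piece that embeds bi-Lipschitzly in a Euclidean space. We show that after a time change by one $A_1$ weight, the Cheng--Yau estimate holds and the Riesz transform is bounded on $L^p$ for all $1<p<\infty$. This covers every manifold quasi-isometric to one of non-negative Ricci curvature, collapsed or not, and every oriented, Ahlfors regular, linearly locally contractible manifold. On the original manifold we obtain weighted estimates for all $p$ and a formula for the critical exponent.

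\medskip
{\bf MSC numbers:} 58J35, 42B20, 30L99, 35B27
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $(M,g)$ is a connected, complete, non-compact Riemannian manifold with distance $d$ and gradient $\nabla$. It carries a measure $\mu$ with smooth positive density, the Riemannian measure being the main example. We call $\Delta$ the non-negative self-adjoint operator of the form $\int|\nabla f|^2\,d\mu$. The basic problem on the Riesz transform $\nabla\Delta^{-1/2}$ is to decide for which $p\in(1,\infty)$
$$
c_p\|\Delta^{1/2}f\|_p\le\|\nabla f\|_p\le C_p\|\Delta^{1/2}f\|_p,\qquad f\in C_0^\infty(M). \eqno(E_p)
$$
The upper bound is called $(R_p)$. By duality it gives the lower bound for the conjugate exponent. We write $(\Pi_p)$ for the $L^p$ boundedness of the orthogonal projector onto gradient fields.

Chen, Jiang, Li and Li \cite{CJLL} recently proved that $(R_p)$ holds for $p\le2$ on every complete Riemannian manifold. For $p>2$ geometry matters. Let $V(x,r)=\mu(B(x,r))$, and let $f_B$ or a barred integral denote a mean with respect to $\mu$. The usual hypotheses are that, for all balls $B=B(x,r)$,
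$$
V(x,2r)\le C\,V(x,r), \eqno(D)
$$
$$
\int_B|f-f_B|^2\,d\mu\le Cr^2\int_B|\nabla f|^2\,d\mu. \eqno(P_2)
$$
Our starting point is the theorem of Auscher and Coulhon.

\begin{theo}[\cite{AC}]\label{AC}
Under $(D)$ and $(P_2)$, the exponent $p_0=\sup\{p;\ (R_p)\text{ holds}\}$ is larger than $2$.
\end{theo}

Following Shen \cite{Sh}, they deduce it from the inequality
$$
\Big(\avg{B}|\nabla u|^p\Big)^{1/p}\le C\Big(\avg{2B}|\nabla u|^2\Big)^{1/2} \eqno(RH_p)
$$
for $u$ harmonic in $3B$, which they establish for some $p>2$. It is now known that, under $(D)$ and $(P_2)$, $(RH_p)$ and $(R_p)$ are equivalent for each $p>2$ (\cite{CJKS}; see also \cite{BF}).

Theorem \ref{AC} cannot be improved as it stands. The exponent $p_0$ is finite on many cones \cite{Li}, and the examples of Meyers \cite{Me} make it arbitrarily close to $2$ for metrics quasi-isometric to the flat plane. The criteria that reach all $p$ assume a curvature bound \cite{Ba} or a gradient estimate \cite{ACDH,CJKS,CDLY}, and a quasi-isometry destroys both. Auscher and Coulhon asked what can be said about $p_0$.

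We show that, on a large class of manifolds defined by metric conditions only, the whole obstruction is carried by one scalar function. For $W>0$ smooth, set
$$
M_W=(M,\ Wg,\ W\mu).
$$
This space has the same Dirichlet form and the same harmonic functions as $M$. Its Laplacian is $W^{-1}\Delta$, so its Brownian motion is that of $M$ run with another clock. Recall that $W\in A_1$ means $W_B\le C\mathop{\rm ess\,inf}_BW$ for all balls $B$. Our additional hypothesis is a \emph{big piece} condition: for some $K$ and $N$,
$$
\begin{array}{c}
\text{every ball $B$ contains a set $E$ with $\mu(E)\ge\mu(B)/K$}\\
\text{which admits a $K$-bi-Lipschitz embedding into $\RR^N$.}
\end{array}\eqno(BP)
$$
No relation is imposed between $N$, $\dim M$ and the volume growth. Like $(D)$ and $(P_2)$, this condition is invariant under quasi-isometry, that is, under changes of $g$ and $\mu$ by bounded factors. Here is our main result.

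\begin{theo}\label{main}
Assume $(D)$, $(P_2)$ and $(BP)$. There is a smooth weight $W\in A_1$ such that $M_W$ is complete, satisfies $(D)$ and $(P_2)$, and has the following properties, stated for its own distance, gradient and measure.
\begin{enumerate}
\item If $u>0$ is harmonic in $B(x,r)$, then $|\nabla\log u|(x)\le C/r$.
\item The heat kernel satisfies $|\nabla_xp_t(x,y)|\le Ct^{-1/2}V(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}$.
\item $(E_p)$ and $(\Pi_p)$ hold for all $1<p<\infty$.
\end{enumerate}
The constants depend only on those of the three hypotheses, and on $p$.
\end{theo}

\begin{pro}\label{ricci}
A complete non-compact Riemannian manifold with non-negative Ricci curvature satisfies $(BP)$, with constants depending only on its dimension.
\end{pro}

\begin{cor}\label{examples}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item $M$ is quasi-isometric to a manifold with non-negative Ricci curvature.
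\item $M$ is oriented of dimension $n$, $V(x,r)\simeq r^n$ for all $x$ and $r$, and every ball $B(x,r)$ is contractible within $B(x,Cr)$.
\item $M$ satisfies $(D)$ and $(P_2)$ and embeds bi-Lipschitzly in some $\RR^N$.
\end{enumerate}
\end{cor}

In case 1, $(D)$ and $(P_2)$ are classical \cite{SC}. In case 2, the Poincar\'e inequality is due to Semmes \cite{Se} and $(BP)$, with $N=n$, to G.~C.~David \cite{Da}. Thus the theorems of Cheng--Yau, Li--Yau and Bakry survive a quasi-isometry up to a change of time. In the same sense they hold under the hypotheses of case 2, which involve no curvature.

The proof uses neither symmetry nor the maximum principle. Let $A$ be a measurable field of endomorphisms of $TM\otimes\CC^m$ with $|A|\le\Lambda$ and $\re\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$. Let $L=-\dv A\nabla$, the divergence being taken with respect to $\mu$. A \emph{solution} in a ball is a weak $W^{1,2}$ solution of $Lu=0$ there. We call $W\in A_1$ \emph{admissible} for $L$ if, for every ball $B$ and every solution $u$ in $2B$,
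$$
|\nabla u|^2\le C\,W\ \frac{\int_{2B}|\nabla u|^2\,d\mu}{\int_{2B}W\,d\mu}\qquad\text{a.e. on }B. \eqno(L_W)
$$
Existence of such a weight can be characterized under $(D)$ and $(P_2)$ alone. Put $\|f\|_{x,s}=((|f|^2)_{B(x,s)})^{1/2}$, and consider the following condition: for some $\eta,C>0$,
$$
\begin{array}{c}
\text{every ball $B$ of radius $r$ contains a set of measure $\ge\eta\mu(B)$}\\
\text{at each point $x$ of which }\ \|\nabla u\|_{x,s}\le C\|\nabla u\|_{x,t}\\
\text{for all $0<s\le t\le r$ and all solutions $u$ in $B(x,t)$.}
\end{array}\eqno(BL)
$$

\begin{theo}\label{bl}
Under $(D)$, $(P_2)$ and $(BP)$, every such operator $L$ satisfies $(BL)$.
\end{theo}

\begin{theo}\label{weight}
Assume $(D)$ and $(P_2)$. Then $L$ has an admissible weight if and only if it satisfies $(BL)$. In that case, for $2<p<\infty$, the solutions satisfy $(RH_p)$ if and only if some admissible weight has $W^{p/2}\in A_1$.
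\end{theo}

With \cite{CJKS}, this gives the critical exponent of Theorem \ref{AC} under $(BP)$:
$$
p_0=2\,\sup\{q;\ W^q\in A_1\text{ for some $W$ admissible for }\Delta\}.
$$
Beyond $p_0$, the original operators remain bounded with an explicit power of the weight. Note that a weight admissible for $L\oplus L^*$ is admissible for both $L$ and $L^*$.

\begin{theo}\label{allp}
Assume $(D)$ and $(P_2)$, and let $W$ be admissible for $L$ and $L^*$.
\begin{enumerate}
\item The kernel $p_t$ of $e^{-tL}$ satisfies, almost everywhere,
$$
|p_t(x,y)|+\sqrt t\,|\nabla_xp_t(x,y)|\le C\,\frac{W(x)^{1/2}W(y)^{1/2}}{\int_{B(x,\sqrt t)}W\,d\mu}\ e^{-cd(x,y)^2/t}.
$$
\item $\nabla L^{-1}\dv$ is bounded on $L^p(W^{1-p/2}\mu)$ for all $1<p<\infty$.
\item Suppose that $L^{1/2}$ and $(L^*)^{1/2}$ have domain $W^{1,2}$, with $\|L^{1/2}f\|_2\simeq\|\nabla f\|_2\simeq\|(L^*)^{1/2}f\|_2$; this is automatic if $A=A^*$. Then $L^{1/2}f$ and $\nabla f$ have comparable norms in $L^p(W^{1-p/2}\mu)$ for all $1<p<\infty$.
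\end{enumerate}
\end{theo}

The picture is now as follows, and it leaves two questions.
\begin{enumerate}
\item Under $(D)$ and $(P_2)$, one has $p_0>2$, and a weight restoring all exponents exists as soon as $(BL)$ holds. We do not prove $(BL)$ in this generality, and we do not expect it to hold. For which manifolds does it?
\item Under $(D)$, $(P_2)$ and $(BP)$, such a weight exists for every quasi-isometric metric. Is the same true on nilpotent Lie groups, where $(BP)$ may fail?
\end{enumerate}

The model for Theorem \ref{main} is the existence of isothermal coordinates on a surface. There $W$ plays the role of a quasiconformal Jacobian, and the weights $W^{1-p/2}$ appear in \cite{AIS}. Deformations of a metric by a weight go back to David and Semmes \cite{DS}. Time changes have been used to gain a Bakry--\'Emery condition from a Kato or spectral bound on the Ricci curvature \cite{CMT,Ca}, and to lower the walk dimension \cite{KM}. The first of these needs a curvature hypothesis, and the second concerns the heat kernel rather than its gradient.

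Section 1 contains the main work. We take the test functions and the finite set of directions from the solution of the Kato problem \cite{AHLMT}, but we run the stopping time on the \emph{fluxes} of these functions through the embedding. At all but boundedly many scales, the fluxes force the manifold to look like an affine space, much as in Cheeger's non-embedding theorem \cite{Ch}. They also force $L$ to look like a constant coefficient operator, in the sense of Murat and Tartar \cite{MT}. An iteration in the style of \cite{AL,GNO} then gives $(BL)$. Section 2 builds the weight, by a variant of Rubio de Francia's algorithm. Section 3 proves Theorems \ref{allp} and \ref{main}, and Section 4 proves Proposition \ref{ricci}.

\section{Lipschitz estimates on big pieces}

This section is devoted to Theorem \ref{bl}. Unless stated otherwise, constants depend only on the \emph{data}: $m$, $\Lambda$, and the constants of the hypotheses in force.

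\subsection{Notation and a packing lemma}

Let $\cM$ be the uncentered maximal operator, and fix $\beta\ge1$ with $V(x,t)\le C(t/s)^\beta V(x,s)$ for $s\le t$. Under $(D)$ and $(P_2)$, one has $e^{-t\Delta}1=1$, the heat kernel of $\Delta$ has Gaussian bounds, and harmonic functions satisfy the Harnack inequality \cite{SC}.

We use the cubes of Christ \cite{Chr}. They form nested partitions of $M$, up to a null set that we discard. A cube $Q$ of generation $j$ has side $\ell(Q)=s_j=s_0\rho^j$, with $0<\rho<1$. Its diameter is less than $\ell(Q)$, and it contains $3B_Q$, where $B_Q=B(z_Q,c_0\ell(Q))$. For some $\gamma>0$ and all $0<h\le c_0$, the function $\zeta_{Q,h}=\min(1,d(\cdot,M\setminus Q)/(h\ell(Q)))$ satisfies
\begin{equation}\label{layer}
\mu(\{\zeta_{Q,h}\ne1\}\cap Q)\le Ch^\gamma\mu(Q).
\end{equation}
We write $Q_j(x)$ for the cube of generation $j$ containing $x$.

For $0<s\le t$, let $\kappa(x;s,t)$ be the least $\kappa\ge1$ such that $\|\nabla u\|_{x,s}^2\le\kappa\|\nabla u\|^2_{x,t}$ for all solutions in $B(x,t)$. For $0\le s\le t$, let $\kappa^*(x;s,t)$ be the supremum of $\kappa(x;s',t')$ over $s\le s'\le t'\le t$, $s'>0$. Then
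\begin{equation}\label{submult}
\kappa(x;s,t)\le\kappa(x;s,r)\,\kappa(x;r,t),\qquad\kappa(x;s,t)\le\frac{V(x,t)}{V(x,s)}
\end{equation}
for $s\le r\le t$, and likewise for $\kappa^*$. Condition $(BL)$ says that $\kappa^*(\cdot\,;0,r)$ is bounded on a big piece of each ball of radius $r$.

The weak oscillation of a function $F$ is measured by a variant of Tolsa's coefficients \cite{To},
$$
\alpha_F(x,s)=\inf_{c}\ \sup_\zeta\Big|\avg{B(x,s)}(F-c)\,\zeta\Big|,
$$
where $c$ is a constant and $\zeta$ is $s^{-1}$-Lipschitz and vanishes outside $B(x,s)$.

\begin{lem}\label{alpha}
Let $F\in L^1$ have bounded support, and let $H,\ep>0$. Let $n_F(x)$ be the number of $j$ such that $\alpha_F(x,s_j)>\ep$ and $|F|_{B(x,r)}\le H$ for all $r\ge s_j$. Then $\int n_F\,d\mu\le C(H,\ep)\|F\|_1$.
\end{lem}

\paragraph{Proof:} As $\alpha_F$ is subadditive in $F$, we may assume $F\ge0$. Let $u_t=e^{-t\Delta}F$. The integral of $u_t-\log(1+u_t)$ lies between $0$ and $\|F\|_1$. Differentiating it in $t$ gives
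\begin{equation}\label{entropy}
\int_0^\infty\!\!\int_M|\nabla\log(1+u_t)|^2\,d\mu\,dt\le\|F\|_1.
\end{equation}
Let $s=s_j$ be counted in $n_F(x)$, let $0<h<1$, and let $hs/2\le\sqrt t\le hs$. By the Gaussian bound and $e^{-t\Delta}1=1$, each $\zeta$ as above satisfies $|\zeta-e^{-t\Delta}\zeta|\le Che^{-cd(x,\cdot)^2/s^2}$. Using $(P_2)$ for $u_t$, we get
$$
\ep<\alpha_F(x,s)\le ChH+Cs\|\nabla u_t\|_{x,s}.
$$
Fix $h$ with $ChH\le\ep/2$. The Gaussian bound also gives $u_t\le C(h)H$ on $B(x,s)$. Hence
$$
\int_{h^2s^2/4}^{h^2s^2}\|\nabla\log(1+u_t)\|_{x,s}^2\,dt\ge c(H,\ep).
$$
Integrate in $x$, sum in $j$, and use $(D)$ and \eqref{entropy}. \hfill$\Box$

\subsection{Test functions and their fluxes}

Fix a ball, and the set $E$ given by $(BP)$. After a dilation, a coordinatewise extension and a change of $K$, the embedding becomes a $K$-Lipschitz map $b:M\to\RR^N$ with
$$
|b(p)-b(p')|\ge d(p,p'),\qquad p,p'\in E.
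$$
Choose a cube $Q^0$, of side comparable to the radius of the ball, with $\mu(E\cap Q^0)\ge c\mu(Q^0)$.

For a $\CC^m$-valued function $u$, the \emph{flux} $Ju$ is the $m\times N$ matrix with entries $\langle(A\nabla u)^i,\nabla b^a\rangle$. Thus $|Ju|\le C|\nabla u|$. A \emph{direction} is a matrix $w\in\CC^{m\times N}$ of Hilbert--Schmidt norm $1$. It defines a $\CC^m$-valued function $wb$, and $\langle Ju,w\rangle=\langle A\nabla u,\nabla(wb)\rangle$. Set $\delta=c_0/(8\sqrt N)$.

\begin{lem}\label{test}
There are $c_1,\eta,H>0$ with the following property. Let $w$ be a direction and $P$ a cube with $\osc_{B_P}(wb)\ge\delta\ell(P)$. Then there exist $\phi$ in the domain of $L$ and disjoint cubes $R\subset P$, of total measure at most $(1-\eta)\mu(P)$, such that every cube $Q\subset P$ contained in no $R$ satisfies
\begin{equation}\label{active}
\re\avg{Q}\langle J\phi,w\rangle\ge c_1,\qquad
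\avg{B}\big(|\nabla\phi|^2+\ell(P)^2|L\phi|^2\big)\le H\quad\text{for all balls }B\supset Q.
\end{equation}
\end{lem}

\paragraph{Proof:} Let $\ell=\ell(P)$. Put $f=\chi\,w(b-b(z_P))$, where $\chi$ is an $\ell^{-1}$-Lipschitz cut-off equal to $1$ on $P$ and supported in $\overline{B(z_P,2\ell)}$. Put $\phi=(1+\tau^2\ell^2L)^{-1}f$, with $\tau>0$ to be chosen. Testing the equation $\tau^2\ell^2L\phi=f-\phi$ against $f-\phi$ gives
$$
\|\nabla\phi\|_2+(\tau\ell)^{-1}\|f-\phi\|_2+\tau\ell\|L\phi\|_2\le C\|\nabla f\|_2\le C\mu(P)^{1/2}.
$$
The function $f$ is Lipschitz on $P$ and oscillates by $\delta\ell$ on $B_P$. So its distance to constants in $L^2(2B_P)$ is at least $c\ell\mu(P)^{1/2}$. For small $\tau$ the same is true of $\phi$, and $(P_2)$ gives $\int_{2B_P}|\nabla\phi|^2\ge c\mu(P)$.

Now test the equation against $\zeta(f-\phi)$, where $\zeta=\zeta_{P,h}$ equals $1$ on $2B_P$. The right-hand side is non-negative, so
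$$
\re\int\zeta\langle A\nabla\phi,\nabla f\rangle\ge\Lambda^{-1}\int\zeta|\nabla\phi|^2-C\frac\tau h\,\mu(P).
$$
By \eqref{layer}, $\re\langle J\phi,w\rangle_P\ge c-C\tau/h-Ch^{\gamma/2}$. Choosing $h$ and then $\tau$ makes this at least $2c_1>0$.

Let $\Omega_1$ be the union of the maximal cubes $Q\subset P$ with $\re\langle J\phi,w\rangle_Q<c_1$. Then
$$
2c_1\mu(P)\le c_1\mu(\Omega_1)+\|J\phi\|_2\,\mu(P\setminus\Omega_1)^{1/2},
$$
so $\mu(P\setminus\Omega_1)\ge2\eta\mu(P)$ for some $\eta>0$. For large $H$, the set $\Omega_2=\{\cM(|\nabla\phi|^2+\ell^2|L\phi|^2)>H\}$ has measure at most $\eta\mu(P)$. Take for the $R$'s the maximal cubes of $P$ that are contained in $\Omega_2$ or violate the first inequality of \eqref{active}. \hfill$\Box$

\bigskip
For each direction $w$ we organize the cubes of $Q^0$ as follows. Declare $Q^0$ to be a \emph{waiting} cube. In a waiting cube, the maximal cubes $P$ with $\osc_{B_P}(wb)\ge\delta\ell(P)$, possibly the waiting cube itself, are \emph{test} cubes. The cubes $R$ that Lemma \ref{test} attaches to a test cube are waiting cubes, and we repeat.

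Say that $w$ is \emph{active} at $Q$ if $Q$ lies in a test cube $P$ and in none of its cubes $R$. We then write $P_w$ for this test cube and $\phi_w$ for its function, so that \eqref{active} holds. If $w$ is not active at $Q$, then $\osc_{B_Q}(wb)<\delta\ell(Q)$.

Fix a finite net ${\cal N}$ of directions, depending only on the data, so fine that each direction $w$ has a neighbour $w'\in{\cal N}$ with
\begin{equation}\label{net}
\begin{array}{ll}
\osc_{B_Q}(wb)\ge2\delta\ell(Q)&\Longrightarrow\ w'\text{ is active at }Q,\\[1mm]
w'\text{ is active at }Q&\Longrightarrow\ \re\langle J\phi_{w'},w\rangle_Q\ge c_1/2.
\end{array}
\end{equation}
This is possible because $b$ is Lipschitz and $|J\phi_{w'}|_Q\le C\sqrt H$. From now on, only elements of ${\cal N}$ are called active.

Let $\cF$ be the family of all test and waiting cubes of all $w\in{\cal N}$. For fixed $w$, the sets $P\setminus\bigcup R$ are disjoint and have measure at least $\eta\mu(P)$. Hence
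\begin{equation}\label{carleson}
\sum_{P\in\cF}\mu(P)\le C\mu(Q^0).
\end{equation}
The active directions and functions at $Q$ are those at the smallest cube $P\in\cF$ containing $Q$. For $P\in\cF$, let $F_P$ be the vector whose entries are all the functions
$$
J\phi_w,\qquad\langle A\nabla\phi_w,\nabla\phi_{w'}\rangle\qquad(w,w'\text{ active at }P),
$$
multiplied by the indicator of $B(z_P,2\ell(P))$. By \eqref{active}, $\|F_P\|_1\le C\mu(P)$.

Let $x\in E\cap Q^0$ and $s_j\le\ell(Q^0)$. We say that $j$ is \emph{$\ep$-good} for $x$ if:
\begin{itemize}
\item[(a)] no cube containing $x$ with side in $[\ep s_j,s_j/\ep]$ belongs to $\cF$;
\item[(b)] every point of $B(x,s_j)$ is within $\ep s_j$ of $E$;
\item[(c)] $\alpha_{F_P}(x,s_j)\le\ep$, where $P$ is the smallest cube of $\cF$ containing $Q_j(x)$.
\end{itemize}

\begin{lem}\label{count}
The number $n(x)$ of indices that are not $\ep$-good satisfies $\int_{E\cap Q^0}n\,d\mu\le C(\ep)\mu(Q^0)$.
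\end{lem}

\paragraph{Proof:} For (a), use \eqref{carleson}. If (b) fails, the set $S_j=\{\ep s_j/2\le d(\cdot,E)\le2s_j\}$ fills a proportion $c(\ep)$ of $B(x,2s_j)$. So the set of such $x$ has measure at most $C(\ep)\mu(S_j)$. The sets $S_j$ overlap at most $C(\ep)$ times and lie in a fixed dilate of $B_{Q^0}$. For (c), \eqref{active} gives $|F_P|_{B(x,r)}\le C$ for $r\ge s_j$. Apply Lemma \ref{alpha} to each $F_P$ and sum using \eqref{carleson}. \hfill$\Box$

\subsection{Approximation at a good scale}

\begin{pro}\label{step}
There exist $\ep,C_1>0$ and a power $\theta<1$ of $\rho$ with the following property. Let $j$ be $\ep$-good for $x$ and $s=s_j$. Let $v\in W^{1,2}(B(x,s))$, $a=\|\nabla v\|_{x,s}$ and $a'=s\|Lv\|_{x,s}<\infty$. Then there are complex numbers $c=(c_w)$, indexed by the directions active at $Q_j(x)$, such that
$$
|c|\le C_1(a+a'),\qquad\Big\|\nabla\Big(v-\sum c_w\phi_w\Big)\Big\|_{x,\theta s}\le\frac a2+C_1a'.
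$$
\end{pro}

\paragraph{Proof:} If $a'\ge\ep a$, then $c=0$ works once $C_1$ is large in terms of $\ep$ and $\theta$. So it is enough to treat $a=1$, $a'\le\ep$, and to find $c$ with $|c|\le C_2$ for which the norm above is at most $1/2$. The values of $\theta$ and $C_2$ come out of Step 4 and depend only on the data. Suppose that no $\ep$ works for them. We then have a sequence of counterexamples, indexed by $i$, with the same data and $\ep_i\to0$.

Rescale so that $s=1$, $\mu_i(B_i)=1$ where $B_i=B(x_i,1)$, and $b_i(x_i)=0$. We extract subsequences freely. In particular, the set of active directions does not depend on $i$.

\medskip
\emph{Step 1: limits.} By (b),
\begin{equation}\label{coarse}
d(p,p')-C\ep_i\le|b_i(p)-b_i(p')|\le Kd(p,p'),\qquad p,p'\in B_i.
\end{equation}
Let $\nu$ be the weak limit of the images of $\mu_i|_{B_i}$ under $b_i$. Let $U=\{y\in\RR^N;\,|y|<1/2\}$ and $S=U\cap\supp\nu$. By $(D)$, $S$ consists of the limits in $U$ of points $b_i(p_i)$ with $p_i\in B_i$. For $\zeta\in C_0^\infty(U)$ and large $i$, the restriction of $\zeta(b_i)$ to $B_i$ has compact support.

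We write $f_i\rightharpoonup f$ if $\int_{B_i}f_i\,\zeta(b_i)\,d\mu_i\to\int f\zeta\,d\nu$ for all such $\zeta$. A sequence bounded in $L^2(B_i)$ has a subsequence converging in this sense to some $f\in L^2(\nu)$.

If $f_i\rightharpoonup f$ is bounded in $W^{1,2}(B_i)$ and $f_i'\rightharpoonup f'$ is bounded in $L^2(B_i)$, then $f_if_i'\rightharpoonup ff'$. Indeed, let $(\chi_l)$ be a partition of unity of $\RR^N$ attached to a grid of small mesh $h$. By \eqref{coarse}, for large $i$, those sets $B_i\cap\{\chi_l(b_i)\ne0\}$ that meet $b_i^{-1}(U)$ lie in balls of radius $Ch$ contained in $B_i$, with bounded overlap. Let $c_{l,i}$ be the means of $f_i$ on these balls; they converge along a subsequence. By $(P_2)$, $f_i$ is within $Ch$ of $\sum_lc_{l,i}\chi_l(b_i)$ in $L^2(B_i\cap b_i^{-1}(U))$. The assertion is clear for the latter functions, and we let $h\to0$.

Subtract from $v_i$ and from the active $\phi_{w,i}$ their means on $B_i$. Let $X$ be the space of linear combinations of these sequences, with coefficients independent of $i$. Each $(u_i)\in X$ is bounded in $W^{1,2}(B_i)$, and $Lu_i\to0$ in $L^2$ by (a) and \eqref{active}. Let $u$ and $\sigma_u$ be the limits of $u_i$ and $Ju_i$. Let $e_u$ be the weak limit of the images of $|\nabla u_i|^2\mu_i|_{B_i}$ under $b_i$. By lower semicontinuity, $|\sigma_u|^2\nu\le Ce_u$.

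Testing $Lu_i$ against $\zeta(b_i)$, and against $\zeta(b_i)u_i'$ with $(u_i')\in X$, we obtain $\dv(\sigma_u\nu)=0$ in $U$ and
\begin{equation}\label{divcurl}
\lim\int_{B_i}\zeta(b_i)\langle A\nabla u_i,\nabla u_i'\rangle\,d\mu_i=-\int\langle\sigma_u,u'\otimes\nabla\zeta\rangle\,d\nu.
\end{equation}

By (c), $J\phi_{w,i}$ converges to a \emph{constant} matrix $\sigma_w$, and each $\langle A\nabla\phi_{w,i},\nabla\phi_{w',i}\rangle$ converges to a constant. These constants are bounded in terms of the data. In particular $e_{\phi_w}\le C\nu$ on $U$. Using $\zeta_{Q,h}$ as a test function in (c), together with \eqref{layer}, we see that $\sigma_w$ is also the limit of the means of $J\phi_{w,i}$ on the cube of side $1$ containing $x_i$.

\medskip
\emph{Step 2: the limit is flat.} Let $\cT\subset\RR^N$ be spanned by the real and imaginary parts of the rows of all the $\sigma_w$. Let $\pi$ be the orthogonal projection onto $\cT^\perp$, and let $\cV=\CC^m\otimes\cT$, a space that contains the $\sigma_w$. Since $\dv(\sigma_w\nu)=0$, the measure $\nu$ is invariant in $U$ under translations along $\cT$.

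Let $t$ be a small power of $\rho$. Let $Q^i$ be the cube of side $t$ containing $x_i$, and $z=\lim b_i(z_{Q^i})$. Then $z\in S$ and $|z|\le Kt$. We claim:

\smallskip
$(*)$ \emph{Let $e\in\RR^N$ be a unit vector with $z+\frac12c_0te\in S$, and let $w$ be a direction with $|we|\ge N^{-1/2}$. Then $\re\langle\sigma_{w'},w\rangle\ge c_1/2$ for some active $w'$.}

\smallskip
Indeed, $z+\frac12c_0te=\lim b_i(p_i)$, and \eqref{coarse} puts $p_i$ in $B_{Q^i}$ for large $i$. So the oscillation of $wb_i$ on $B_{Q^i}$ is at least $4\delta t-o(1)$. By \eqref{net}, the neighbour $w'$ is active at $Q^i$. By (a), it is also active at scale $1$, and the second line of \eqref{net} gives $(*)$.

Let $U'=\{|y|<1/(10K)\}$. We show that $S\cap U'\subset\cT$. Suppose that $y=\lim b_i(p_i)\in U'$ has $\pi y\ne0$. For small $t$ we have $|\pi(y-z)|>c_0t/2$. A minimizing geodesic from $z_{Q^i}$ to $p_i$ stays in $B_i$, and by \eqref{coarse} its image stays in $\frac12U$. It contains a point $p_i'$ with $|\pi(b_i(p_i')-z)|=c_0t/2$. In the limit we get $y'\in S$ with $\pi(y'-z)=\frac12c_0te$, for a unit vector $e\perp\cT$. By invariance along $\cT$, $z+\frac12c_0te\in S$. Then $(*)$, with $w=(1,0,\dots,0)\otimes e$, contradicts $\sigma_{w'}e=0$.

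Thus, on $U'$, $\nu$ is a multiple of the Lebesgue measure of $\cT$. The multiple is comparable to $1$ by $(D)$. Let $k=\dim\cT$; we have $k\ge1$ by \eqref{coarse}, since $M$ is non-compact.

If $w\in\cV$ is a direction, some unit vector $e\in\cT$ has $|we|\ge N^{-1/2}$, and $(*)$ applies. Hence the map $c\mapsto\sum c_w\sigma_w$ is onto $\cV$ and has a linear right inverse $\tau\mapsto c(\tau)$ of norm at most $2/c_1$.

\medskip
\emph{Step 3: the limit equation.} We now work on $U'\cap\cT$. Let $(u_i)\in X$. Apply \eqref{divcurl} to the pair $(\phi_{w,i},u_i)$ and use $e_{\phi_w}\le C\nu$:
$$
\Big|\int\langle\sigma_w,u\otimes\nabla\zeta\rangle\,d\nu\Big|\le C\|\zeta\|_{L^2(\nu)}\,e_u(\supp\zeta)^{1/2}.
$$
Since the $\sigma_w$ span $\cV$ with bounded coefficients, $u\in W^{1,2}(U'\cap\cT)$ and $|\nabla u|^2\nu\le Ce_u$.

Testing $\dv(\sigma_u\nu)=0$ against $\zeta(y)\,e\cdot y$, with $e\perp\cT$, shows that $\sigma_u$ takes its values in $\cV$. So the right-hand side of \eqref{divcurl} equals $\int\zeta\langle\sigma_u,\nabla u'\rangle\,d\nu$. Taking $u'=u$ gives
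\begin{equation}\label{mono}
\big(|\sigma_u|^2+|\nabla u|^2\big)\,\nu\le Ce_u\le C\re\langle\sigma_u,\nabla u\rangle\,\nu.
\end{equation}
Taking $u=\phi_w$ and $u'=\phi_{w'}$ shows that $\langle\sigma_w,\nabla\phi_{w'}\rangle$ is constant for all $w$. Therefore $\nabla\phi_{w'}$ is constant.

For $\tau\in\cV$, let $\Phi_\tau=\sum c_w(\tau)\phi_w$. It has flux $\tau$ and a constant gradient $\xi(\tau)$. By \eqref{mono}, the linear map $\xi:\cV\to\cV$ has an inverse $\bar A$, which is bounded and elliptic with constants depending only on the data. Applied to $v-\Phi_\tau$, \eqref{mono} gives
$$
|\nabla v-\xi(\tau)|\le C|\sigma_v-\tau|\quad\text{a.e.}
$$
Letting $\tau$ run over a countable dense set, we find $\sigma_v=\bar A\nabla v$ a.e. Hence $\dv\bar A\nabla v=0$.

\medskip
\emph{Step 4: conclusion.} We have $\int_{U'}|\nabla v|^2\,d\nu\le C$. Interior estimates for constant coefficient systems give $|\nabla v(0)|\le C$ and $|\nabla v(y)-\nabla v(0)|\le C|y|$ on $\frac12U'\cap\cT$. Take $\tau=\bar A\nabla v(0)$, so that $|c(\tau)|\le C_2$, and put $u_i=v_i-\Phi_{\tau,i}$. For small $\theta$, \eqref{mono} and \eqref{coarse} give
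$$
\limsup\int_{B(x_i,\theta)}|\nabla u_i|^2\,d\mu_i\le e_u(\{|y|\le K\theta\})\le C\theta^{k+2},
$$
$$
\liminf\mu_i(B(x_i,\theta))\ge\nu(\{|y|<\theta/2\})\ge c\,\theta^k.
$$
So $\limsup\|\nabla u_i\|_{x_i,\theta}\le C\theta$, where $C$ and $C_2$ depend only on the data and not on $\theta$. With $\theta$ chosen so that $C\theta<1/2$, this is a contradiction. \hfill$\Box$

\subsection{End of the proof of Theorem \ref{bl}}

Fix $\ep$ as in Proposition \ref{step}. By Lemma \ref{count}, $n(x)\le n_0$ on at least half of $E\cap Q^0$, with $n_0$ depending only on the data. Take such a point $x$ and a run $[j_1,j_2]$ of consecutive good indices, where $j_2=\infty$ is allowed. By (a), the active functions $\phi_w$ do not change along the run.

Let $j$ be in the run and let $u$ be a solution in $B(x,s_j)$ with $\|\nabla u\|_{x,s_j}=1$. Put $t_l=\theta^ls_j$ and $c^0=0$. As long as $t_l\ge s_{j_2}$, apply Proposition \ref{step} at scale $t_l$ to $v_l=u-\sum c_w^l\phi_w$, and add the resulting coefficients to $c^l$ to obtain $c^{l+1}$. Let $a_l=\|\nabla v_l\|_{x,t_l}$ and $a_l'=t_l\|Lv_l\|_{x,t_l}$. Since $\ell(P_w)\ge s_j$, \eqref{active} gives $a_l'\le C\theta^l|c^l|$. Moreover,
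$$
a_{l+1}\le\tfrac12a_l+C_1a_l',\qquad|c^{l+1}|\le|c^l|+C_1(a_l+a_l').
$$
Thus $y_l=|c^l|+2C_1a_l$ satisfies $y_{l+1}\le(1+C\theta^l)y_l$ and stays bounded. By \eqref{active} again, $\|\nabla u\|_{x,t_l}\le a_l+C|c^l|\le C$.

This proves $\kappa^*(x;s_{j_2},s_{j_1})\le C$, with $s_\infty=0$. There are at most $n_0+1$ runs, and by \eqref{submult} each bad index costs a bounded factor. Hence $\kappa^*(x;0,\ell(Q^0))\le C$, which gives $(BL)$. \hfill$\Box$

\section{From big pieces to a weight}

Here we prove Theorem \ref{weight}, assuming only $(D)$ and $(P_2)$. One half is immediate. If $W$ is admissible, integrating $(L_W)$ gives
\begin{equation}\label{centered}
\kappa(x;s,t)\le C\,W_{B(x,s)}/W_{B(x,t)},\qquad 0<s\le t.
\end{equation}
Since $W\in A_1$, it follows that $\kappa^*(x;0,r)\le CW(x)/W_{B(x,r)}$ a.e., and Chebyshev's inequality yields $(BL)$. If also $W^{p/2}\in A_1$, then $(L_W)$ implies $(RH_p)$.

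For the converse, assume $(BL)$ and fix $p>2$ such that the solutions satisfy $(RH_p)$. Such a $p$ always exists. Indeed, the proof of \cite[Proposition 2.2]{AC} uses only Caccioppoli's inequality, the theorem of Keith and Zhong \cite{KZ} and Gehring's lemma, so it applies to $L$. Set $q=p/2$. We shall construct an admissible $W$ with $W^q\in A_1$. Constants may now depend on $(BL)$ and $(RH_p)$.

\subsection{A majorant at one scale}

\begin{lem}\label{onescale}
For each cube $Q$ there is a function $k_Q\ge1$ with $(k_Q^q)_Q\le C$ and $\kappa(x;s,\ell(Q))\le k_Q(x)$ for $x\in Q$ and $0<s\le\ell(Q)$.
\end{lem}

\paragraph{Proof:} Let $B$ be a ball of radius $r$. Let ${\cal H}_a$ be the Hilbert space of solutions in $aB$ modulo constants, with norm $\|\nabla u\|_{L^2(aB)}$. We first show, by a counting argument as in \cite{CM}, that the restriction ${\cal H}_8\to{\cal H}_6$ has Hilbert--Schmidt norm at most $C$.

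Fix an integer $J\ge\beta$, and let $6\le a<a'=a+2/J\le8$. For small $h$, cover $\frac12(a+a')B$ by at most $Ch^{-\beta}$ balls of radius $hr$, contained in $a'B$ and with bounded overlap. The solutions having the same mean on all these balls form a subspace of codimension at most $Ch^{-\beta}$. On it, Caccioppoli's inequality and $(P_2)$ show that the restriction ${\cal H}_{a'}\to{\cal H}_a$ has norm at most $Ch$. So its $l$-th singular value is at most $Cl^{-1/\beta}$. A product of $J$ such maps has $l$-th singular value at most $C/l$, as wanted.

Let $(u_l)$ be an orthonormal basis of ${\cal H}_8$ and $\Theta_B=\mu(8B)\sum_l|\nabla u_l|^2$. Every solution in $8B$ satisfies $|\nabla u|^2\le\Theta_B\,(|\nabla u|^2)_{8B}$ a.e. on $2B$. By Minkowski's inequality and $(RH_p)$,
$$
\Big(\avg{2B}\Theta_B^q\Big)^{1/q}\le C\sum_l\int_{6B}|\nabla u_l|^2\,d\mu\le C.
$$
Cover $Q$ by boundedly many balls $B$ of radius $\ell(Q)/16$. Then $k_Q=C+C\sum_B\cM(\Theta_B{\bf 1}_{2B})$ works, because $q>1$. \hfill$\Box$

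\subsection{Construction of the weight}

Let $\lambda$ be a large constant. For $0\le s\le t$, define
$$
G(x;s,t)=\sup\prod_{l=1}^n\frac{\kappa(x;a_l,b_l)}\lambda,
$$
where the supremum is over $n\ge0$ and over intervals $[a_l,b_l]\subset[s,t]$, with $a_l>0$ and disjoint interiors. Thus $G\ge1$ and $\kappa^*\le\lambda G$. By \eqref{submult}, $G(x;s,t)\le V(x,t)/V(x,s)$ and, for $s\le r\le t$,
\begin{equation}\label{mult}
G(x;s,r)\,G(x;r,t)\le G(x;s,t)\le\lambda\,G(x;s,r)\,G(x;r,t).
\end{equation}

\begin{lem}\label{move}
There is $C_0$, independent of large $\lambda$, such that for $d(x,y)\le s\le t$,
$$
G(x;s,t)\le C_0\,G(y;s,t),\qquad\kappa^*(x;s,t)\le C_0\,\kappa^*(y;s,t).
$$
\end{lem}

\paragraph{Proof:} In a doubling length space, $V(x,r+h)\le(1+C(h/r)^{\gamma'})V(x,r)$ for $h\le2r$ and some $\gamma'>0$ \cite{Bu}. Let $h=d(x,y)\le a$ and $b\ge4a$. The inclusions $B(x,a)\subset B(y,a+h)$ and $B(y,b-h)\subset B(x,b)$ give
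$$
\kappa(x;a,b)\le\big(1+C(h/a)^{\gamma'}\big)\,\kappa(y;a+h,b-h).
$$
Intervals with $b<4a$ have $\kappa\le C\le\lambda$, and can be dropped from the product. The left endpoints of the others grow at least geometrically, so the error factors have a bounded product. \hfill$\Box$

\bigskip
The same inequality, with $h\to0$, shows that $G$ and $\kappa^*$ are lower semicontinuous in $x$, hence measurable.

\begin{pro}\label{key}
If $\lambda$ is large enough, then $\big(G(\cdot\,;0,\ell(Q^0))^q\big)_{Q^0}\le2^q$ for every cube $Q^0$.
\end{pro}

\paragraph{Proof:} By $(BL)$, applied to $B_P$, each cube $P$ contains a set $E_P$ of measure at least $c\mu(P)$ on which $\kappa^*(\cdot\,;0,\ell(P))\le C$. Call \emph{successors} of $P$ the maximal cubes of $P$ that are disjoint from $E_P$. Let ${\cal S}$ consist of $Q^0$, its successors, their successors, and so on. The sets $E_P$, $P\in{\cal S}$, are disjoint.

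By Lemma \ref{move}, $\kappa^*(x;\ell(P'),\ell(P))\le C$ if $x$ lies in a successor $P'$ of $P$, since the parent of $P'$ meets $E_P$. Likewise, $\kappa^*(x;0,\ell(P))\le C$ if $x\in P$ lies in no successor.

Let $t=\ell(Q^0)$, $0<a<t$ and $f=G(\cdot\,;a,t)$, a bounded function. Consider a non-empty product in the definition of $f(x)$, for $x\in Q^0$, and let $[a_1,b_1]$ be its lowest interval. Let $Q$ be the largest cube containing $x$ with $\ell(Q)\le b_1$. By Lemma \ref{move}, $G(x;b_1,t)\le C_0\inf_Qf$. So the product is at most
$$
\frac C\lambda\ \inf_Qf\ \sup_{s\le\ell(Q)}\kappa(x;s,\ell(Q)).
$$
Let $P$ be the smallest cube of ${\cal S}$ containing $Q$. If $x$ lies in no successor of $P$, the last supremum is at most $C$. Otherwise $x$ lies in a successor $P'\subset Q$, and the supremum is at most $Ck_{P'}(x)$. In all cases,
$$
f\le1+\frac C\lambda\,f+\frac C\lambda\Big(\sum_{P\in{\cal S}}{\bf 1}_P\,k_P^q\,\inf_Pf^q\Big)^{1/q}\quad\text{on }Q^0.
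$$
By Lemma \ref{onescale}, the integral of the sum is at most $C\sum\mu(E_P)\inf_Pf^q\le C\int_{Q^0}f^q$. For large $\lambda$ we can absorb the last two terms in $L^q(Q^0)$. It remains to let $a\to0$. \hfill$\Box$

\bigskip
Fix such a $\lambda$ and a point $o\in M$. Set
$$
\omega(x,s)=\limsup_{n\to\infty}\frac{G(x;s,n)}{G(o;1,n)},\qquad W(x)=\omega(x,0).
$$
For $s>0$, \eqref{mult} and Lemma \ref{move} show that $\omega(x,s)$ is comparable to $G(x;s,R)/G(o;1,R)$, where $R=1+s+d(o,x)$. So it is positive and finite. The same two facts give
\begin{equation}\label{omega}
\omega(x,s)\simeq G(x;s,t)\,\omega(x,t)\quad(0\le s\le t),\qquad\omega(x,t)\simeq\omega(y,t)\quad(d(x,y)\le t).
\end{equation}
On a ball $B=B(z,t)$ we therefore have $W\simeq G(\cdot\,;0,t)\,\omega(z,t)$. By Proposition \ref{key},
\begin{equation}\label{means}
\inf_BW\simeq W_B\simeq\big((W^q)_B\big)^{1/q}\simeq\omega(z,t).
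\end{equation}
Hence $W$ and $W^q$ belong to $A_1$. Finally, let $u$ be a solution in $2B$. At almost every $x\in B$,
$$
|\nabla u(x)|^2=\lim_{s\to0}\|\nabla u\|_{x,s}^2\le\lambda\,G(x;0,t)\,\|\nabla u\|_{x,t}^2\le C\,\frac{W(x)}{W_B}\,\|\nabla u\|_{x,t}^2.
$$
This is $(L_W)$, and Theorem \ref{weight} is proved. \hfill$\Box$

\paragraph{Remarks} When $L=\Delta$, a larger $\lambda$ gives two more properties.

1) The H\"older estimate for harmonic functions, Caccioppoli's inequality and $(P_2)$ give $\kappa(x;s,t)\le C(t/s)^{2-2\alpha}$ for some $\alpha\in(0,1)$. If $\lambda\ge C$, then $G(x;s,t)\le(t/s)^{2-2\alpha}$. By \eqref{omega} and \eqref{means}, the function $\psi(x,r)=r\,(W_{B(x,r)})^{1/2}$ satisfies
\begin{equation}\label{psi}
c\Big(\frac ts\Big)^\alpha\le\frac{\psi(x,t)}{\psi(x,s)}\le C\,\frac ts,\qquad0<s\le t.
\end{equation}

2) We may take $W$ smooth. Near any given point, $\kappa(x;s,t)\le C$ for $t$ less than some $t_0>0$, by interior regularity. Here $C$ depends only on $\dim M$, which is bounded in terms of $(D)$. If $\lambda\ge C$, then $G(\cdot\,;0,t_0)=1$ near that point. By \eqref{omega}, $W$ varies there by at most a fixed factor. A partition of unity then produces a smooth function comparable to $W$.

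\section{$(E_p)$ for all $p$}

We first prove Theorem \ref{allp}, and then deduce Theorem \ref{main}. Let $\tilde\mu=W\mu$. This measure is doubling because $W\in A_1$, and we write $\tilde\cM$ for its maximal operator.

Multiplication by $W^{-1/2}$ is an isometry from $L^p(W^{1-p/2}\mu)$ onto $L^p(\tilde\mu)$ for every $p$. So we have to study the operators $\hat T=W^{-1/2}TW^{1/2}$ on $(M,d,\tilde\mu)$. Put
$$
[f]_{x,s}=\Big(\frac1{\tilde\mu(B(x,s))}\int_{B(x,s)}|f|^2\,d\mu\Big)^{1/2}.
$$
Then \eqref{centered} reads $[\nabla u]_{x,s}\le C[\nabla u]_{x,t}$ for solutions. Also, $[f]_{x,s}\to W(x)^{-1/2}|f(x)|$ a.e. as $s\to0$.

\subsection{From the weight to the heat kernel}

Fix $x$, which we omit from the notation, and let $r_l=2^{-l}r$. If $u\in W^{1,2}(B(x,r))$ and $Lu\in L^2$, then for all $n\ge0$,
\begin{align}
[\nabla u]_{r_n}&\le C[\nabla u]_r+C\sum_{l\le n}r_l\,[Lu]_{r_l},\label{inhom}\\
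[u]_{r_n}&\le C[u]_r+C\sum_{l\le n}r_l\,[\nabla u]_{r_l}.\label{tele}
\end{align}

For \eqref{inhom}, let $h_l$ be the solution in $B(x,r_l)$ with $u-h_l\in W_0^{1,2}$. The Poincar\'e inequality for $W_0^{1,2}$ follows from $(P_2)$ on the tripled ball, since $M$ is non-compact. It gives $[\nabla(u-h_l)]_{r_l}\le Cr_l[Lu]_{r_l}$. Now write
$$
u=h_0+\sum_{l<n}(h_{l+1}-h_l)+(u-h_n),
$$
and apply \eqref{centered} to $h_0$ and to each solution $h_{l+1}-h_l$. For \eqref{tele}, telescope the means of $u$ using $(P_2)$, and note that $W_{B(x,r_l)}\le CW_{B(x,r_n)}$ for $l\le n$.

Let $|f|_a=\sup_{s\le r}(s/r)^a[f]_s$ and $a'=\max(a-\frac12,0)$. The two inequalities give
$$
|\nabla u|_{a'}\le C[\nabla u]_r+Cr|Lu|_a,\qquad|u|_{a'}\le C[u]_r+Cr|\nabla u|_a.
$$
By doubling, $|f|_a\le C[f]_r$ for some fixed $a$. After a bounded number $n$ of iterations we reach the exponent $0$. So, for $u$ in the domain of all powers of $L$ and almost every $x$,
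$$
W(x)^{-1/2}\big(|u(x)|+r|\nabla u(x)|\big)\le C\sum_{l\le n}r^{2l}\big([L^lu]_{x,r}+r[\nabla L^lu]_{x,r}\big).
$$

Recall the Gaffney estimates (see \cite{Au}; the proof is the same on $M$). The operators $(tL)^le^{-tL}$ and $\sqrt t\,\nabla(tL)^le^{-tL}$ map $L^2(F)$ to $L^2(F')$ with norm at most $C_le^{-cd(F,F')^2/t}$. Take $r=\sqrt t$, and let $T$ be one of $e^{-tL}$, $tLe^{-tL}$ and $\sqrt t\,\nabla e^{-tL}$. We find that $\hat T$ maps $L^2(B(y,r),\tilde\mu)$ to $L^\infty(B(x,r))$ with norm at most
$$
C\,\tilde\mu(B(x,r))^{-1/2}\,e^{-cd(x,y)^2/t}.
$$
The same holds for $L^*$. By duality, the conjugate of $e^{-tL}$ satisfies the corresponding bound from $L^1$ to $L^2$. Factor out $e^{-tL/2}$ and sum over a covering by balls of radius $r$. This shows that $\hat T$ has a kernel with respect to $\tilde\mu$ bounded by
\begin{equation}\label{gauss}
C\,\tilde\mu(B(x,\sqrt t))^{-1}\,e^{-cd(x,y)^2/t},
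\end{equation}
which contains assertion 1 of Theorem \ref{allp}.

\subsection{From the heat kernel to the Riesz transform}

We use Shen's criterion in the form given in \cite[Theorem 3.14 and Section 5]{AM}. Let $T$ be bounded on $L^2(\tilde\mu)$. Suppose that, for all balls $B$ and all bounded $f$ with compact support outside $4B$,
\begin{equation}\label{shen}
\mathop{\rm ess\,sup}_B|Tf|^2\le\frac C{\tilde\mu(2B)}\int_{2B}|Tf|^2\,d\tilde\mu+C\inf_B\tilde\cM(|f|^2).
\end{equation}
Then $T$ is bounded on $L^p(\tilde\mu)$ for $2<p<\infty$.

The operator $\nabla L^{-1}\dv$ is bounded on $L^2(\mu)$ by the Lax--Milgram lemma. It sends a field vanishing on $4B$ to the gradient of a solution in $2B$. So $(L_W)$ gives \eqref{shen} for its conjugate. This proves assertion 2 for $p>2$, and the case $p<2$ follows by duality from the same result for $L^*$.

We turn to assertion 3. Let $R=\nabla L^{-1/2}$ and
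$$
R_\ep f=\nabla u,\qquad u=\int_\ep^{1/\ep}e^{-tL}f\,\frac{dt}{\sqrt{\pi t}}.
$$
By the hypothesis and the functional calculus of $L$, the $R_\ep$ are uniformly bounded on $L^2(\mu)$ and converge strongly to $R$. Suppose that $f$ vanishes on $4B$, where $B$ has radius $r$. Then \eqref{gauss} for $tLe^{-tL}$ gives, on $2B$,
$$
W^{-1/2}|Lu|\le C\int_0^\infty e^{-cr^2/t}\,\frac{dt}{t^{3/2}}\ \inf_B\tilde\cM(W^{-1/2}f)\le\frac Cr\,\inf_B\tilde\cM(W^{-1/2}f).
$$
Inserting this in \eqref{inhom}, with $x\in B$ and $n\to\infty$, yields \eqref{shen} for $\hat R_\ep$, uniformly in $\ep$. Hence $\hat R$ is bounded on $L^p(\tilde\mu)$ for $p>2$.

For $p<2$ we argue as in \cite{CD}, with the criterion of Duong and McIntosh \cite{DM}. It says that $\hat R$ is of weak type $(1,1)$ if there are operators $S_t$ with kernels bounded by \eqref{gauss}, such that the kernels $k_t$ of $\hat R(I-S_t)$ satisfy
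$$
\sup_{t,y}\int_{d(x,y)\ge\sqrt t}|k_t(x,y)|\,d\tilde\mu(x)<\infty.
$$
Take for $S_t$ the conjugate of $e^{-tL}$. By \eqref{gauss} for $\sqrt s\,\nabla e^{-sL}$, this integral is at most
$$
C\int_0^\infty\Big|\frac1{\sqrt s}-\frac{{\bf 1}_{s>t}}{\sqrt{s-t}}\Big|\,e^{-ct/s}\,\frac{ds}{\sqrt s},
$$
which is finite and independent of $t$. Interpolation gives the range $1<p<2$.

The reverse inequality follows from these bounds for $L^*$. Indeed,
$$
\langle L^{1/2}f,h\rangle=\langle A\nabla f,\nabla(L^*)^{-1/2}h\rangle,
$$
and the dual of $L^p(W^{1-p/2}\mu)$ is $L^{p'}(W^{1-p'/2}\mu)$. Theorem \ref{allp} is proved. \hfill$\Box$

\subsection{The time change}

We now prove Theorem \ref{main}. By Theorems \ref{bl} and \ref{weight} and the remarks ending Section 2, $\Delta$ has a smooth admissible weight $W$ satisfying \eqref{psi}. Objects with a tilde refer to $M_W$. Thus $|\tilde\nabla f|^2=W^{-1}|\nabla f|^2$.

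\medskip
\emph{The distance.} We claim that $\tilde d(x,y)\simeq\psi(x,r)$, where $r=d(x,y)$. A path from $x$ to $y$ has length at least $r$ inside $B(x,r)$, where $W\ge cW_{B(x,r)}$. This gives the lower bound. For the upper bound, the function $f=\tilde d(x,\cdot)$ is locally Lipschitz with $|\nabla f|^2\le W$. Telescoping its means with $(P_2)$, and using \eqref{psi}, we get
$$
|f(x)-f(y)|\le C\sum_{l\ge-1}\big(\psi(x,2^{-l}r)+\psi(y,2^{-l}r)\big)\le C\psi(x,r).
$$
By \eqref{psi}, $M_W$ is complete, and
\begin{equation}\label{balls}
B(x,r/C)\subset\tilde B(x,R)\subset B(x,Cr)\qquad\text{when }R=\psi(x,r).
\end{equation}
Every $R>0$ is of this form. Together with \eqref{psi} and the doubling of $\tilde\mu$, this gives $(D)$ on $M_W$.

\medskip
\emph{The Poincar\'e inequality.} Let $B=B(x,r)$, let $f$ be smooth, and put $r_l=2^{-l}r$ and $f_l(y)=f_{B(y,r_l)}$. By $(P_2)$, $|f_{l+1}-f_l|(y)\le Cr_l\|\nabla f\|_{y,r_l}$. Fubini's theorem and \eqref{psi} give
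$$
\int_B|f_{l+1}-f_l|^2\,d\tilde\mu\le C\int_{2B}\psi(z,r_l)^2\,|\nabla f(z)|^2\,d\mu(z)\le C4^{-l\alpha}\psi(x,r)^2\int_{2B}|\tilde\nabla f|^2\,d\tilde\mu.
$$
The function $f_0-f_{2B}$ satisfies the same bound with $l=0$. Summing in $L^2(B,\tilde\mu)$ and using \eqref{balls}, we obtain the Poincar\'e inequality on $M_W$ with a dilated ball on the right. In a doubling geodesic space this implies $(P_2)$ \cite{HK,SC}.

\medskip
\emph{The gradient estimates.} Let $u$ be harmonic in $\tilde B(x,R)$. Apply $(L_W)$ in $B(x,r/C)$. By \eqref{balls} and doubling,
$$
|\tilde\nabla u(x)|^2\le\frac C{\tilde\mu(\tilde B(x,R))}\int_{\tilde B(x,R)}|\tilde\nabla u|^2\,d\tilde\mu.
$$
With the inequalities of Caccioppoli and Harnack on $M_W$, this gives assertion 1. It also shows that the constant weight $1$ is admissible for the Laplacian of $M_W$. Theorem \ref{allp}, applied on $M_W$ with that weight, gives assertions 2 and 3. \hfill$\Box$

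\section{Proof of Proposition \ref{ricci}}

Let $M$ have dimension $n$ and non-negative Ricci curvature. A \emph{$\delta$-splitting map} on a ball $B$ of radius $r$ is a harmonic map $b:B\to\RR^k$ with $|\nabla b^a|\le1+\delta$ and
$$
\avg{B}\Big(\sum_{a,c}|\langle\nabla b^a,\nabla b^c\rangle-\delta_{ac}|^2+r^2|\nabla^2b|^2\Big)<\delta^2.
$$
We need three facts due to Cheeger and Colding (\cite{CC}; see also \cite[Lemma 1.21]{CN}). Let $(M_i,x_i)$ be $n$-manifolds of non-negative Ricci curvature that converge to $X$ in the pointed Gromov--Hausdorff sense.
\begin{itemize}
\item[(i)] Suppose that $b_i(x_i)=0$ and that $b_i$ is $\delta_i$-splitting into $\RR^k$ on $B(x_i,t)$ for all $t\le1/\delta_i$, with $\delta_i\to0$. Then $X=\RR^k\times Y$, and a subsequence of $b_i$ converges to the projection onto $\RR^k$.
\item[(ii)] If $X=\RR^k\times Y$ and $\delta>0$, then $B(x_i,1)$ carries a $\delta$-splitting map into $\RR^k$ for large $i$.
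\item[(iii)] If $X=\RR^k\times Y$ and $Y$ contains a line, then $X$ splits off $\RR^{k+1}$.
\end{itemize}

\begin{lem}\label{more}
Given $\delta'>0$, there is $\delta\in(0,1)$, depending only on $n$ and $\delta'$, with the following property. Let $b$ be $\delta$-splitting into $\RR^k$ on $B(x,t)$ for all $t\le s/\delta$. Suppose that $|b(y)-b(x)|<s/2$ for some $y$ with $d(x,y)=s$. Then $B(x,s)$ contains a ball of radius at least $\delta s$ that carries a $\delta'$-splitting map into $\RR^{k+1}$.
\end{lem}

\paragraph{Proof:} Take counterexamples with $s=1$ and $\delta_i\to0$. By (i), they subconverge to $\RR^k\times Y$, and the points $y$ show that $Y$ is not reduced to a point. Choose an interior point of a geodesic of $Y$, close to the base point. A tangent cone of $\RR^k\times Y$ there is of the form $\RR^k\times Y'$, where $Y'$ contains a line. By a diagonal argument, this cone is a limit of the $M_i$, recentered in $B(x_i,1/2)$ and dilated by factors $1/r_i$, with $\delta_i\le r_i\to0$. Then (iii) and (ii) give a contradiction. \hfill$\Box$

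\bigskip
We prove by downward induction on $k$ that there are $\delta_k$ and $K_k$, depending only on $n$, with the following property: every ball carrying a $\delta_k$-splitting map into $\RR^k$ has a big piece as in $(BP)$, with $K$ and $N$ at most $K_k$. For $k=n+1$ and $\delta_k<1$ there is no such ball, because the Gram matrix is singular. For $k=0$ every ball qualifies, and we obtain the proposition.

Assume the statement for $k+1$, and take $\delta$ from Lemma \ref{more} with $\delta'=\delta_{k+1}$. Let $b$ be $\delta_k$-splitting on $B(z,r)$. If $\delta_k$ is small enough, the maximal theorem gives a set $\Gamma$ filling half of $B(z,\delta r/4)$, such that $b$ is $\delta$-splitting on $B(x,t)$ for all $x\in\Gamma$ and $t\le r/2$. The map $b$ is $2\sqrt n$-Lipschitz near $\Gamma$.

For $x\in\Gamma$, call $s\in(0,\delta r/2]$ \emph{exceptional} if some $y$ with $d(x,y)=s$ has $|b(y)-b(x)|<s/2$. On the set of points with no exceptional radius, $b$ is bi-Lipschitz. If this set fills half of $\Gamma$, we are done.

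Otherwise, choose for each remaining $x$ an exceptional radius $s_x$ larger than half the supremum of its exceptional radii. By Vitali's lemma and $(D)$, there are points $x_l$, with $s_l=s_{x_l}$, such that the balls $B(x_l,8\sqrt n\,s_l)$ are disjoint and
$$
\sum_lV(x_l,s_l)\ge c\,V(z,r).
$$
By Lemma \ref{more} and the induction hypothesis, $B(x_l,s_l)$ contains a set $E_l$ of measure at least $cV(x_l,s_l)$, with a $C$-bi-Lipschitz embedding $f_l$ into a fixed Euclidean space. After a translation, $|f_l|\le Cs_l$.

On $E=\bigcup E_l$, consider the map equal to $(b,f_l)$ on $E_l$. It is bi-Lipschitz on each $E_l$. Now let $y\in E_l$ and $y'\in E_{l'}$ with $l\ne l'$, and put $D=d(x_l,x_{l'})$. Then $D\ge8\sqrt n\,(s_l+s_{l'})$, so $d(y,y')\simeq D$ and $D$ is not exceptional for $x_l$. Therefore
$$
|b(y)-b(y')|\ge\frac D2-2\sqrt n\,(s_l+s_{l'})\ge\frac D4,\qquad|f_l(y)-f_{l'}(y')|\le CD.
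$$
So the map is bi-Lipschitz on $E$, and $\mu(E)\ge cV(z,r)$. This completes the induction. \hfill$\Box$

\end{document}
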